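\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\nuf}{\nu_{\operatorname{frac}}}
\newcommand{\nuo}{\nu_{\operatorname{out}}}
\newcommand{\bv}{\mathbf{v}}
\renewcommand{\epsilon}{\varepsilon}

\title{Optimal dimension reduction for maximum matchings and a sharp constant for the Fastest Mixing Markov Chain}
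\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a graph of maximum degree $\Delta\ge 2$ whose vertices are placed in Euclidean space and whose edges are weighted by the $q$-th powers of their lengths. We show that a random projection to $O(\log(\Delta)/\epsilon^2+q/\epsilon)$ dimensions preserves the (fractional) matching number up to a factor $e^{\pm\epsilon q}$, improving a theorem of Jain, Pham, and Vuong, and that this is optimal among all random maps, linear or not. For maps which may depend on $G$, but may not decrease the total weight of a prescribed set of pairs, we determine the worst-case growth of the fractional matching number exactly, in every target dimension: no non-linear map improves on the guarantee of a Gaussian matrix.

Our lower bounds come from graphs on which every embedding behaves like a smooth function on Gaussian space. As an application, we show that the best constant in the inequality $\gamma^*(G)\ge c_\Delta\Psi^*(G)^2$ between the optimal spectral gap and the vertex conductance is $c_\Delta=(\pi/8+o(1))/\log\Delta$.
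\end{abstract}

\maketitle

\section{Introduction}
Let $G=(V,E)$ be a finite simple graph and let $q\ge1$. Every map $f:V\to\R^n$, injective or not, defines weights $w_f(u,v):=\|f(u)-f(v)\|^q$, where $\|\cdot\|$ is the Euclidean norm. For non-negative weights $w$ and a set $H$ of pairs of vertices, $w(H)$ denotes the total weight of $H$. All logarithms are natural.

A fractional matching assigns values $h(e)\ge0$ to the edges, adding up to at most $1$ at each vertex. It is a matching if these values are integers, and its weight is $w(h):=\sum_e h(e)w(e)$. We write $\nu(w)$ and $\nuf(w)$ for the largest weight of a matching and of a fractional matching. By LP duality,
\begin{equation}\label{eq:dual}
\nuf(w)=\min\Big\{\sum_{u\in V}g(u)\ :\ g\ge0,\quad g(u)+g(v)\ge w(u,v)\ \ \forall\{u,v\}\in E\Big\}.
\end{equation}
We always have $\nu\le\nuf$, with equality for bipartite graphs.

Jain, Pham, and Vuong \cite{JPV} asked how far the dimension $n$ can be reduced while approximately preserving these quantities. Their main theorem states that if $G$ has maximum degree $\Delta$, then a sub-Gaussian projection to $O(q\log(\Delta/\epsilon q)/\epsilon^2)$ dimensions changes them by a factor of at most $e^{\pm\epsilon q}$ (here the logarithm should be read as at least $1$). They also observed that sub-Gaussian projections need $\Omega_q(\log(\Delta)/\epsilon^2)$ dimensions. For non-linear maps, they argued only that the factor $\log\Delta$ is needed, assuming the Small Set Expansion Hypothesis. Our first two theorems determine the right dimension in all three parameters, unconditionally and among all maps.

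\begin{theorem}\label{thm:upper}
For each $K>0$ there is $C=C(K)$ with the following property. Let $q\ge1$, $\epsilon\in(0,1)$, $\Delta\ge2$, and
\[d\ge C\Big(\frac{\log\Delta}{\epsilon^2}+\frac q\epsilon\Big).\]
Let $\Pi$ be a $d\times n$ matrix with i.i.d.\ entries of mean $0$, variance $1/d$, and sub-Gaussian norm at most $K/\sqrt d$. Let $G$ have maximum degree at most $\Delta$, and let $f:V\to\R^n$. Then, with probability at least $1-\exp(-d\epsilon^2/C)$,
\[e^{-\epsilon q}\nu(w_f)\le\nu(w_{\Pi f})\le e^{\epsilon q}\nu(w_f),\]
and every matching of maximum $w_{\Pi f}$-weight has $w_f$-weight at least $e^{-2\epsilon q}\nu(w_f)$. On the same event, both conclusions also hold for fractional matchings.
\end{theorem}

\begin{theorem}\label{thm:oblivious}
Let $q\ge1$, $\epsilon\in(0,1)$, $\Delta\ge2$. Suppose that every finite subset $X$ of a Euclidean space admits a random map $\Phi:X\to\R^d$, not necessarily linear, such that for each graph $G$ of maximum degree at most $\Delta$ and each $f:V\to X$,
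\[\PP\big[e^{-\epsilon q}\nu(w_f)\le\nu(w_{\Phi\circ f})\le e^{\epsilon q}\nu(w_f)\big]\ge3/4.\]
Then $d\ge c(\log(\Delta)/\epsilon^2+q/\epsilon)$, where $c>0$ is an absolute constant. The same holds for $\nuf$.
\end{theorem}

One may hope to do better by tailoring the map to the graph. A single matching number can be preserved just by rescaling, so this question needs a normalisation. The one used in the application in \cite{JPV} is that the total weight of all pairs should not decrease. We allow an arbitrary set of pairs.

\begin{definition}[Loss]\label{def:loss}
An \emph{instance} consists of a graph $G=(V,E)$, a map $f:V\to\R^n$, and a set $H\subseteq\binom V2$. A map $f':V\to\R^d$ has \emph{loss at most $\Lambda$} if
\[w_{f'}(H)\ge w_f(H)\qquad\text{and}\qquad\nuf(w_{f'})\le\Lambda\,\nuf(w_f).\]
\end{definition}

Our main result identifies the best possible loss exactly. Let $R,R_1,R_2,\dots$ be independent copies of $\sqrt{\chi^2_d/d}$, and set
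\[M_k:=\E\max_{i\le k}R_i^q,\qquad\Lambda_k=\Lambda_k(d,q):=M_k/M_1.\]

\begin{theorem}\label{thm:exact}
Let $q\ge1$, $d\ge1$, $\Delta\ge2$, and consider instances of maximum degree at most $\Delta$.
\begin{enumerate}[(i)]
\item For every instance, there is a linear $\Phi:\R^n\to\R^d$ such that $\Phi\circ f$ has loss at most $\Lambda_\Delta$.
\item For every $\Lambda<\Lambda_\Delta$, there is an instance for which no map $\Phi:\R^n\to\R^d$, linear or not, gives $\Phi\circ f$ loss at most $\Lambda$.
\item If $\Delta\ge4$, then for every $\Lambda<\Lambda_{\lfloor\Delta/2\rfloor}$, there is an instance with $G$ connected for which no $f':V\to\R^d$ has loss at most $\Lambda$. When $q=2$, one may take $H=\binom V2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:constant}
Fix $q\ge1$. As $\Delta\to\infty$ and $\epsilon\to0$, at arbitrary relative rates, the least $d$ for which every instance of maximum degree at most $\Delta$ admits some $f':V\to\R^d$ of loss at most $e^{\epsilon q}$ is
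\[(1+o(1))\frac{\log\Delta}{\epsilon^2}.\]
This remains true if $\nuf$ is replaced by $\nu$ in Definition~\ref{def:loss}.
\end{corollary}

\begin{remark}
The maps in (iii), unlike those in (ii), may separate vertices which $f$ sends to the same point. Thus, this extra freedom is worth no more than halving $\Delta$. For such maps, we do not determine where between $\Lambda_{\lfloor\Delta/2\rfloor}$ and $\Lambda_\Delta$ the optimal loss lies. We also make no claim about the optimal loss for the particular set $H=\binom V2$ when $q\ne2$.
\end{remark}

\subsection{Fastest Mixing Markov Chain (FMMC)}\label{sec:fmmc}
The FMMC problem of Boyd, Diaconis, and Xiao \cite{BDX} concerns symmetric stochastic matrices $P$ whose off-diagonal entries vanish outside $E$. Such a matrix has eigenvalues $1=\lambda_1(P)\ge\dots\ge\lambda_{|V|}(P)$. In this subsection, $G$ is connected, $|V|\ge2$, and $q=2$. The symbols $\lesssim,\gtrsim,\asymp$ always hide absolute constants.

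\begin{definition}[Optimal spectral gap and vertex conductance]
Let $\gamma^*(G)$ be the largest value of $1-\max_{i\ge2}|\lambda_i(P)|$ over all $P$ as above. Let $\Psi^*(G)$ be the smallest value of $|\partial S|/|S|$ over $0<|S|\le|V|/2$, where $\partial S$ consists of the vertices outside $S$ with a neighbour in $S$.
\end{definition}

These quantities are linked by the rank-constrained programs
\[\lambda_d^*(G):=\min\Big\{\frac{\nuf(w_f)}{\sum_v\|f(v)\|^2}\ :\ f:V\to\R^d,\ \sum_vf(v)=0,\ f\not\equiv0\Big\},\qquad\lambda^*(G):=\min_d\lambda_d^*(G).\]
Roch \cite{Roch} (see also \cite[Proposition~3.1]{KLT}) and Olesker-Taylor and Zanetti \cite[Proposition~2.2 and Theorem~2.10]{OZ} proved, respectively, that
\begin{equation}\label{eq:known}
\lambda^*(G)=\max_P\,(1-\lambda_2(P))\qquad\text{and}\qquad\lambda_1^*(G)\gtrsim\Psi^*(G)^2.
\end{equation}
Passing from $\lambda^*$ to $\lambda_1^*$ is a dimension reduction problem. The Johnson--Lindenstrauss lemma leads to $\gamma^*(G)\gtrsim\Psi^*(G)^2/\log|V|$ \cite{OZ}. Jain, Pham, and Vuong \cite{JPV} and, independently, Kwok, Lau, and Tung \cite{KLT} improved this to
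\begin{equation}\label{eq:cheeger}
\gamma^*(G)\gtrsim\Psi^*(G)^2/\log\Delta,
\end{equation}
and examples in \cite{KLT} show that \eqref{eq:cheeger} is tight up to a constant factor. We find this constant, as well as the cost of every rank constraint.

\begin{theorem}\label{thm:FMMC}
Let $G$ range over connected graphs of maximum degree at most $\Delta$, where $\Delta\ge4$.
\begin{enumerate}[(i)]
\item For every $d\ge1$,
\[\Lambda_{\lfloor\Delta/2\rfloor}(d,2)\le\sup_G\frac{\lambda_d^*(G)}{\lambda^*(G)}\le\Lambda_\Delta(d,2),\qquad\text{so that}\qquad\sup_G\frac{\lambda_d^*(G)}{\lambda^*(G)}-1\asymp\sqrt{\frac{\log\Delta}d}+\frac{\log\Delta}d.\]
\item As $\Delta\to\infty$,
\[\inf_G\frac{\gamma^*(G)}{\Psi^*(G)^2}=\frac{\pi/8+o(1)}{\log\Delta}.\]
\end{enumerate}
\end{theorem}

\begin{example}
For graphs of maximum degree $4$, the rank needed to approximate $\lambda^*(G)$ within a factor $1+\epsilon$ is $\Theta(1/\epsilon^2)$ in the worst case. The theorem of \cite{JPV} gives $O(\log(1/\epsilon)/\epsilon^2)$ here, and the tightness of \eqref{eq:cheeger} gives no lower bound that grows as $\epsilon\to0$.
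\end{example}

\subsection{Related work}
The proof of Theorem~\ref{thm:upper} refines the excess-weight argument of \cite{JPV}, which in turn draws on Makarychev, Makarychev, and Razenshteyn \cite{MMR}. Charging each vertex for its most stretched edge, as we do for Theorem~\ref{thm:exact}(i), goes back to Louis, Raghavendra, and Vempala \cite{LRV} and is also used in \cite{KLT}. Most of our work is in the lower bounds, which use a discrete-to-continuum limit of the kind familiar in homogenisation (see, e.g., \cite{AC}).

The dimension $\Theta(1/\epsilon^2+q/\epsilon)$ is known to be optimal for the $q$-th moment of the distortion \cite{BFN,BFL}. The non-linear lower bounds in \cite{BFL}, like those of Larsen and Nelson \cite{LN}, are encoding arguments which rely on many individual distances being preserved, whereas Definition~\ref{def:loss} constrains only two numbers. Bounds in terms of parameters other than the degree are also available. Gao et al.\ \cite{Gao} treat maximum matchings of complete graphs using the doubling dimension, and Spalding-Jamieson bounds $\lambda_1^*/\lambda^*$ using padded decompositions \cite{SJ1} and by $O(\log|V|/\log\log|V|)$ \cite{SJ2}.

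\section{Proof of Theorem~\ref{thm:upper}}
We use the following standard concentration estimate.

\begin{lemma}[see {\cite[Proposition~2.6.1 and Theorem~3.1.1]{Ver}}]\label{lem:conc}
Let $d\ge1$ be arbitrary and let $\Pi$ have entries as in Theorem~\ref{thm:upper}. There is $c=c(K)>0$ such that for all unit vectors $x$ and all $t\ge0$, we have $\PP[\,|\|\Pi x\|-1|\ge t\,]\le2e^{-cdt^2}$.
\end{lemma}

By Vizing's theorem, a graph of maximum degree at most $\Delta$ satisfies, for all weights $w$,
\begin{equation}\label{eq:vizing}
w(E)\le(\Delta+1)\nu(w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
As in \cite{JPV}, we bound the total error on atypical edges and compare it with $\nu$ using \eqref{eq:vizing}. We charge an edge, whether heavy or light, only for the amount by which it leaves the permitted window. Integrating the tails then gains a factor $\epsilon q$, which is the accuracy that we need.

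Write $w=w_f$ and $w'=w_{\Pi f}$, and let
\[\operatorname{Err}:=\sum_{e\in E}\Big(\big(e^{-\epsilon q/2}w'(e)-w(e)\big)_++\big(w(e)-e^{\epsilon q/2}w'(e)\big)_+\Big).\]
Let $U=\|\Pi x\|$ for a unit vector $x$. If $C$ is large, then $q\le cd\epsilon/2$, and Lemma~\ref{lem:conc} gives
\[\E(e^{-\epsilon q/2}U^q-1)_+=\int_0^\infty qe^{qs}\,\PP[U>e^{\epsilon/2+s}]\,ds\le2q\int_0^\infty e^{qs-cd(\epsilon/2+s)^2}ds\le\frac{4q}{cd\epsilon}e^{-cd\epsilon^2/4}.\]
Also $(1-e^{\epsilon q/2}U^q)_+\le q(1-e^{\epsilon/2}U)_+\le2q(1-\epsilon/4-U)_+$, so that
\[\E(1-e^{\epsilon q/2}U^q)_+\le4q\int_0^\infty e^{-cd(\epsilon/4+s)^2}ds\le\frac{8q}{cd\epsilon}e^{-cd\epsilon^2/16}.\]
For large $C$ we have $cd\epsilon^2\ge48$. Summing over the edges and using \eqref{eq:vizing},
\[\E[\operatorname{Err}]\le\frac{\epsilon q}4e^{-cd\epsilon^2/16}(\Delta+1)\nu(w).\]
Put $\alpha=\frac14\epsilon qe^{-2\epsilon q}$. By Markov's inequality, $\operatorname{Err}\le\alpha\nu(w)$ outside an event of probability at most $(\Delta+1)e^{2\epsilon q-cd\epsilon^2/16}$. As $d\epsilon^2\ge C(\log\Delta+\epsilon q)$, this is at most $e^{-d\epsilon^2/C}$ for large $C$.

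When $\operatorname{Err}\le\alpha\nu(w)$, every fractional matching $h$ satisfies
\[e^{-\epsilon q/2}\big(w(h)-\alpha\nu(w)\big)\le w'(h)\le e^{\epsilon q/2}\big(w(h)+\alpha\nu(w)\big).\]
Since $e^{-\epsilon q/2}\le1-\alpha$ and $1+\alpha\le e^{\epsilon q/2}$, maximising over matchings gives the first conclusion. If the matching $h$ is optimal for $w'$, then $w(h)\ge(e^{-3\epsilon q/2}-\alpha)\nu(w)\ge e^{-2\epsilon q}\nu(w)$. The fractional case is identical, because $\nu(w)\le\nuf(w)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}
\begin{proof}[Proof of Theorem~\ref{thm:exact}(i)]
If $w_f(H)=0$, take $\Phi=0$. Otherwise, let $\Pi$ have i.i.d.\ $N(0,1/d)$ entries, and let $g$ be optimal in \eqref{eq:dual} for $w_f$. For $u\in V$, let $W_u$ be the maximum of $w_{\Pi f}(e)/w_f(e)$ over edges $e\ni u$ of positive weight (empty maxima are $0$). The function $u\mapsto g(u)W_u$ is feasible in \eqref{eq:dual} for $w_{\Pi f}$.

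The Gaussian correlation inequality \cite{Roy} states that a centred Gaussian measure of an intersection of symmetric convex sets is at least the product of their measures. Applied to sets of the form $\{\Pi:\|\Pi x\|^q\le t\}$, it gives $\PP[W_u\le t]\ge\PP[R^q\le t]^\Delta$, whence $\E W_u\le M_\Delta$. Thus
\[\E\,\nuf(w_{\Pi f})\le M_\Delta\,\nuf(w_f),\qquad\E\,w_{\Pi f}(H)=M_1w_f(H).\]
Since $w_{\Pi f}(H)>0$ almost surely, some realisation has $\nuf(w_{\Pi f})/w_{\Pi f}(H)\le\Lambda_\Delta\nuf(w_f)/w_f(H)$. A suitable multiple of it is the required map.
\end{proof}

The lower bounds are proved in two steps. We first build a graph on which every map $f'$ of small matching number is close to a smooth function $F$, and on which the matching number controls how much the Jacobian of $F$ stretches the worst of $k$ random directions. We then show that for every matrix with $d$ rows, the worst of $k$ random directions exceeds a single random direction by essentially the Gaussian factor $\Lambda_k$, or more.

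Let $\Omega=(-r,r)^n$, let $\mu$ be the standard Gaussian measure conditioned on $\Omega$, and let $\varphi$ be its density. For smooth $F$ on $\overline\Omega$, with Jacobian $\nabla F$, we have
\begin{equation}\label{eq:poincare}
\int\Big\|F-\int F\,d\mu\Big\|^2d\mu\le\int\|\nabla F\|_{\mathrm{HS}}^2\,d\mu,\qquad\min_{b\in\R}\int|F-b|\,d\mu\le\sqrt{\frac\pi2}\int\|\nabla F\|\,d\mu,
\end{equation}
the latter for real-valued $F$. For the Gaussian measure itself, these are the Poincar\'e and Cheeger inequalities (see, e.g., \cite{BGL}). They pass to $\mu$, which is a $1$-Lipschitz image of the Gaussian measure. Indeed, the increasing map $\psi$ taking $N(0,1)$ to its conditioning on $(-r,r)$ has $|\psi(x)|\le|x|$, and hence $\psi'(x)\le e^{(\psi(x)^2-x^2)/2}\le1$.

Let $\theta_1,\dots,\theta_k$ be independent uniform unit vectors in $\R^n$. For a $d\times n$ matrix $J$, and for weights $w$ on an oriented graph, put
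\[\mc E(J):=\E\max_{i\le k}\|J\theta_i\|^q,\qquad\nuo(w):=\sum_{u\in V}\max_{v:\,u\to v}w(u,v).\]

\begin{proposition}\label{prop:graph}
Let $n\ge k\ge2$, $d\ge1$, $q\ge1$, and $r,\eta>0$. There are a connected graph $G=(V,E)$, oriented with all in- and out-degrees at most $k$, a map $f:V\to\Omega$, a number $\tau\in(0,\eta)$, and a random pair $(\bv,Y)\in V\times\Omega$ with the following properties.
\begin{enumerate}[(a)]
\item $\|f(u)-f(v)\|\le\tau$ for every edge $\{u,v\}$.
\item $\bv$ is uniform on $V$, $\|Y-f(\bv)\|\le\eta$, and $Y$ has density at most $e^\eta\varphi$.
\item If $f':V\to\R^d$ satisfies $\min\{2\nu(w_{f'}),\nuo(w_{f'})\}\le\tau^q|V|$, then there is a smooth $F:\overline\Omega\to\R^d$ with
\[\E\|f'(\bv)-F(Y)\|^q\le\eta\qquad\text{and}\qquad\int\mc E(\nabla F)\,d\mu\le e^\eta.\]
\end{enumerate}
\end{proposition}

\begin{proof}
The graph consists of many fine $k$-dimensional grids, laid across $\Omega$ in all directions. They are tied, at a small fraction of their vertices, to a common base. This forces $f'$ to have the same large-scale behaviour on all of them.

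\medskip\noindent\emph{Step 1: the construction.} Let $\zeta=\eta/6$. Linearly independent $k$-tuples of rational unit vectors are dense in $(S^{n-1})^k$, so the law of $(\theta_1,\dots,\theta_k)$ is a weak limit of uniform distributions on finite sets of such tuples. The matrices of norm $1$ form a compact set on which $\mc E$ is positive. Hence, there is a finite set $\mc A$ of such tuples with
\begin{equation}\label{eq:tuples}
\frac1{|\mc A|}\sum_{a\in\mc A}\max_{i\le k}\|Ja_i\|^q\ge e^{-\zeta}\mc E(J)\qquad\text{for all }d\times n\text{ matrices }J.
\end{equation}
Let $L$ be a common denominator of all the coordinates appearing in $\mc A$. Choose $T$ with $T\inf_\Omega\varphi\ge(n+1)/\zeta$, and an integer $Q\ge2$ with $Q/(Q-1)\le e^\zeta$. A \emph{layer} is a pair $s=(j,a)$, where $a\in\mc A$ and $j\ge0$ is an integer for which
\[\Omega_s:=\{x\in\Omega:T\varphi(x)>j\}\]
is non-empty. There are finitely many layers, and each $\Omega_s$ is open, convex, and contains $0$. For each $a$, a point $x\in\Omega$ lies in $\Omega_{(j,a)}$ for exactly $\lceil T\varphi(x)\rceil$ values of $j$.

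Let $N$ be large. Divide $\Omega$ into $N^n$ cubical cells of side $\sigma=2r/N$, let $X$ be the set of their centres, and let $\tau=L\sigma$, so that $\tau a_i\in\sigma\mathbb Z^n$. The vertices are as follows, and $f$ sends each of them to its coordinate $x$.
\begin{itemize}
\item For each layer $s=(j,a)$, the set $V_s$ of triples $(s,x,t)$ with $x\in X\cap\Omega_s$, $t\in\{0,\dots,Q-1\}$, and $x-t\tau a_1\in\Omega_s$. Those with $t=0$ are called \emph{anchors}.
\item The \emph{base} vertices $(x,i)$, with $x\in X$ and $1\le i\le n$.
\end{itemize}
We include the following oriented edges whenever both endpoints exist, where $e_1,\dots,e_n$ is the standard basis.
\begin{itemize}
\item The set $E_{s,1}$ of edges $(s,x,t)\to(s,x+\tau a_1,t+1\bmod Q)$.
\item For $2\le i\le k$, the set $E_{s,i}$ of edges $(s,x,t)\to(s,x+\tau a_i,t)$ with $t\ne0$.
\item The edges $(x,i)\to(x+\sigma e_i,i)$.
\item For each $x\in X$, a directed path through all the anchors and base vertices located at $x$.
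\end{itemize}
Anchors and base vertices have in- and out-degree at most $2$, and the other vertices at most $k$. Property (a) is clear. By convexity, following $E_{s,1}$ backwards for $t$ steps from $(s,x,t)$ leads to an anchor, so $G$ is connected. Since $a_1,\dots,a_k$ are linearly independent, a cycle made of edges from $\bigcup_iE_{s,i}$ uses each direction equally often forwards and backwards. Thus, the edges in $\bigcup_{s,i}E_{s,i}$ form a bipartite graph.

Let $Z=Q|\mc A|T$. The number of vertices at $x\in X$ is at most $n+Q|\mc A|\lceil T\varphi(x)\rceil$, which lies between $Z\varphi(x)$ and $e^\zeta Z\varphi(x)$. Equality holds unless $x$ is within $Q\tau$ of the boundary of some $\Omega_s$. So, for large $N$,
\begin{equation}\label{eq:count}
e^{-\zeta}Z\le\sigma^n|V|\le e^{2\zeta}Z.
\end{equation}
Let $\bv$ be uniform on $V$, and let $Y$ be uniform in the cell of $f(\bv)$. For large $N$, the density of $Y$ is at most $e^{3\zeta}\varphi$, property (b) holds, and $\tau<\eta$.

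\medskip\noindent\emph{Step 2: the function $F$.} Let $f'$ be as in (c). The constants in $O(\cdot)$ below may depend on everything chosen before $N$, but not on $N$, on $f'$, or on the parameter $\rho$ introduced shortly. By \eqref{eq:vizing}, or by the bound $w(E)\le k\nuo(w)$, we have $w_{f'}(E)=O(\sigma^{q-n})$.

Let $F_0:\Omega\to\R^d$ equal $f'(x,1)$ on the cell of $x$. Every vertex $v$ is joined to the base vertex $(f(v),1)$ by a path of length $O(1)$: go back to an anchor, pass to the base, and return inside the base. Likewise, $(x,1)$ and $(x+\sigma e_i,1)$ are joined by a path of length $O(1)$. As the degrees are bounded, each edge lies on $O(1)$ of these paths. Therefore
\begin{equation}\label{eq:crude}
\sigma^n\sum_{v\in V}\|f'(v)-F_0(f(v))\|^q=O(\sigma^q),\qquad\sigma^n\sum_{i=1}^n\ \sum_{x,\,x+\sigma e_i\in X}\|F_0(x+\sigma e_i)-F_0(x)\|^q=O(\sigma^q).
\end{equation}
The second estimate implies that for all $z\in\R^n$,
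\begin{equation}\label{eq:shift}
\int_{\Omega\cap(\Omega-z)}\|F_0(x+z)-F_0(x)\|^q\,dx=O\big((\|z\|+\sigma)^q\big).
\end{equation}
For $z\in\sigma\mathbb Z^n$, this follows by telescoping one coordinate at a time. For general $z$, the point $x+z$ lies in the cell of $x+z'$ for one of the at most $2^n$ roundings $z'\in\sigma\mathbb Z^n$ of $z$. We may translate $f'$ so that $\int_\Omega F_0=0$, and then \eqref{eq:shift} gives $\int_\Omega\|F_0\|^q=O(1)$.

Choose $A$ such that every $\Omega_s$ contains the closed ball of radius $2/A$ about $0$. For small $\rho>0$, put $\beta=1-A\rho$. By convexity, $\Omega_s$ contains the $2\rho$-neighbourhood of $\beta\Omega_s$; this applies in particular to $\Omega=\Omega_{(0,a)}$. Let $\kappa=O(\rho^{-n})$ be a smooth probability density supported in the ball of radius $\rho$, and define
\[\widetilde F(y):=\int_\Omega\kappa(y-x)F_0(x)\,dx,\qquad F(x):=\widetilde F(\beta x).\]
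For $x\in\Omega$, the value $F(x)$ is an average of $F_0$ over points of $\Omega$ within distance $O(\rho)$ of $x$. So if $\sigma\le\rho$, Jensen's inequality and \eqref{eq:shift} give
\[\int_\Omega\|F-F_0\|^q\le O(\rho^{-n})\int_{\|z\|\le O(\rho)}O(\rho^q)\,dz=O(\rho^q).\]
Together with \eqref{eq:count} and \eqref{eq:crude}, this yields $\E\|f'(\bv)-F(Y)\|^q=O(\rho^q)$. Fix $\rho$, independently of $N$ and $f'$, so small that this is at most $\eta$ and that $\beta^{-n}\le e^\zeta$.

\medskip\noindent\emph{Step 3: the Jacobian of $F$.} From now on, $o(1)$ refers to $N\to\infty$ and is uniform in $f'$ and in the point $y$ below. There are $g_1,g_2:V\to\R_{\ge0}$ such that
\begin{equation}\label{eq:cover}
w_{f'}(u,v)\le g_1(u)+g_2(v)\ \text{ for all }u\to v\text{ in }\bigcup_{s,i}E_{s,i},\qquad\sum_{v\in V}\big(g_1(v)+g_2(v)\big)\le\tau^q|V|.
\end{equation}
Indeed, if $2\nu(w_{f'})\le\tau^q|V|$, let $g_1=g_2$ be optimal in \eqref{eq:dual} for this bipartite subgraph. Otherwise, let $g_1(u)=\max_{u\to v}w_{f'}(u,v)$ and $g_2=0$.

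Fix a layer $s=(j,a)$, a point $y\in\beta\Omega_s$, and $i\le k$. If $i=1$, let $V_{s,i}=V_s$ and $Q_i=Q$. If $i\ge2$, let $V_{s,i}$ consist of the non-anchors in $V_s$, and let $Q_i=Q-1$. For large $N$, every $x\in X$ within $3\rho/2$ of $y$ carries exactly $Q_i$ vertices of $V_{s,i}$, and each of them has one incoming and one outgoing edge in $E_{s,i}$. Summation by parts therefore gives
\[\Gamma_i:=\frac{\sigma^n}{Q_i}\sum_{u\to v\in E_{s,i}}\kappa(y-f(u))\frac{f'(v)-f'(u)}\tau=\frac{\sigma^n}{Q_i}\sum_{v\in V_{s,i}}\frac{\kappa(y-f(v)+\tau a_i)-\kappa(y-f(v))}\tau f'(v).\]
The difference quotients of $\kappa$ are bounded. So by \eqref{eq:crude} and H\"older's inequality, replacing $f'(v)$ by $F_0(f(v))$ on the right changes it by $o(1)$. Moreover, the quotient at $v$ is within $o(1)$ of $\partial_{a_i}\kappa(y-x)$ for all $x$ in the cell of $f(v)$. Since $\int_\Omega\|F_0\|=O(1)$, we obtain
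\begin{equation}\label{eq:Gamma}
\Gamma_i=\int_\Omega\partial_{a_i}\kappa(y-x)F_0(x)\,dx+o(1)=\nabla\widetilde F(y)a_i+o(1).
\end{equation}

On the other hand, the weights $\sigma^n\kappa(y-f(u))/Q_i$ in the definition of $\Gamma_i$ add up to $1+o(1)$. By Jensen's inequality and \eqref{eq:cover},
\[\|\Gamma_i\|^q\le\frac{(1+o(1))\sigma^n}{(Q-1)\tau^q}\sum_{u\to v\in E_{s,i}}\kappa(y-f(u))\big(g_1(u)+g_2(v)\big)\le K_s(y)+o(1),\]
where
\[K_s(y):=\frac{\sigma^n}{(Q-1)\tau^q}\sum_{v\in V_s}\kappa(y-f(v))\big(g_1(v)+g_2(v)\big).\]
Here, we used that $\kappa(y-f(u))=\kappa(y-f(v))+o(1)$ along each edge, and that $\sigma^n\tau^{-q}\sum_v(g_1+g_2)(v)=O(1)$. The latter also shows that $K_s$ is bounded independently of $N$. The point is that $K_s$ does not depend on $i$, so that \eqref{eq:Gamma} gives
\[\max_{i\le k}\|\nabla\widetilde F(y)a_i\|^q\le K_s(y)+o(1)\qquad\text{for all }y\in\beta\Omega_s.\]
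Using \eqref{eq:tuples}, the substitution $y=\beta x$, and then \eqref{eq:cover} and \eqref{eq:count}, we conclude that
\begin{align*}
e^{-\zeta}|\mc A|T\int\mc E(\nabla F)\,d\mu&\le\sum_{s=(j,a)}\int_{\Omega_s}\max_{i\le k}\|\nabla F(x)a_i\|^q\,dx\le\beta^{-n}\sum_s\int_{\R^n}K_s(y)\,dy+o(1)\\
&\le\frac{\beta^{-n}\sigma^n|V|}{Q-1}+o(1)\le e^{4\zeta}|\mc A|T+o(1).
\end{align*}
As $5\zeta<\eta$, this proves (c) for large $N$.
\end{proof}

For later use, we measure the pairs in $H$ with a second exponent $p\in[1,q]$. Set
\[B:=M_k^{1/q}\big/(\E R^p)^{1/p},\]
so that $B^q=\Lambda_k$ when $p=q$.

\begin{lemma}\label{lem:linear}
Fix $k,d,p,q$ and $\delta\in(0,1)$. If $n$ is large enough, then every $d\times n$ matrix $J$ satisfies
\[\mc E(J)^{1/q}\ge(1-\delta)B\,(\E\|J\theta_1\|^p)^{1/p}.\]
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_k$ be independent standard Gaussian vectors in $\R^n$, and let $W$ be a $d$-dimensional subspace containing the rows of $J$. The projection of $\xi_i$ to $W$ is $\sqrt d\,R_i\omega_i$, where $\omega_i$ is a uniform unit vector in $W$, independent of $R_i$. The index $i$ which maximises $R_i$ is independent of $(\omega_1,\dots,\omega_k)$. Keeping only this index gives
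\[\big(\E\max_i\|J\xi_i\|^q\big)^{1/q}\ge\sqrt d\,M_k^{1/q}(\E\|J\omega_1\|^q)^{1/q}\ge\sqrt d\,M_k^{1/q}(\E\|J\omega_1\|^p)^{1/p}=B\,(\E\|J\xi_1\|^p)^{1/p}.\]
Now write $\xi_i=\|\xi_i\|\theta_i$, with independent factors. The left side is at most $(\E\max_i\|\xi_i\|^q)^{1/q}\mc E(J)^{1/q}$, and the right side equals $B(\E\|\xi_1\|^p)^{1/p}(\E\|J\theta_1\|^p)^{1/p}$. Both $(\E\max_i\|\xi_i\|^q)^{1/q}$ and $(\E\|\xi_1\|^p)^{1/p}$ are $(1+o(1))\sqrt n$ as $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:hard}
Let $k\ge2$, $d\ge1$, $1\le p\le q$, and $\delta\in(0,1)$. In each of the following two senses, there is an instance $(G,f,H)$ for which the denominators below are positive and
\begin{equation}\label{eq:hard}
\Big(\frac{\nu(w_{f'})}{\nuf(w_f)}\Big)^{1/q}\ge(1-\delta)B\,\Big(\frac{\sum_{\{u,v\}\in H}\|f'(u)-f'(v)\|^p}{\sum_{\{u,v\}\in H}\|f(u)-f(v)\|^p}\Big)^{1/p}.
\end{equation}
\begin{enumerate}[(A)]
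\item $G$ is connected, of maximum degree at most $2k$, and \eqref{eq:hard} holds for all $f':V\to\R^d$. If $p=2$, one may take $H=\binom V2$.
\item $G$ is a forest of maximum degree at most $k$, and \eqref{eq:hard} holds for all $f'=\Phi\circ f$, where $\Phi:f(V)\to\R^d$ is arbitrary.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $n\ge k$ so that Lemma~\ref{lem:linear} holds with $\delta/2$ in place of $\delta$. Take $G$ and $f$ from Proposition~\ref{prop:graph}, with $r$ specified below and $\eta$ chosen last. Terms $o(1)$ refer to $\eta\to0$ and are uniform in $f'$. Write the right side of \eqref{eq:hard} as $(1-\delta)B\,D(f')$. It suffices to find $H$ such that
\begin{equation}\label{eq:goal}
(1-\delta)B\,D(f')\le1\qquad\text{for all $f'$ as in Proposition~\ref{prop:graph}(c).}
\end{equation}
Indeed, for (A), a non-constant $f'$ can be scaled so that $\nu(w_{f'})=\tau^q|V|/2$. By (a), this is at least $\nuf(w_f)$, so the left side of \eqref{eq:hard} is at least $1$. For (B), replace each edge $u\to v$ by an edge from $u$ to a new leaf located at $f(v)$, and keep $H$. This gives a disjoint union of stars of degree at most $k$. Its fractional matching number under $f$ is at most $\tau^q|V|$, and its matching number under $\Phi\circ f$ is $\nuo(w_{\Phi\circ f})$, computed in $G$. We may scale the latter to be $\tau^q|V|$ and conclude in the same way.

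Let $F$ be given by (c). By Lemma~\ref{lem:linear} and Jensen's inequality,
\[I:=\Big(\int\E\|\nabla F(x)\theta_1\|^p\,d\mu(x)\Big)^{1/p}\le\frac{e^\eta}{(1-\delta/2)B}.\]
So \eqref{eq:goal} follows once we show that $D(f')\le(1+\delta/4)I+o(1)$. Let $(\bv',Y')$ be an independent copy of $(\bv,Y)$. By (b), the law of $f(\bv)$ converges weakly to $\mu$ as $\eta\to0$. By (c), the vectors $f'(\bv)-f'(\bv')$ and $F(Y)-F(Y')$ differ by $o(1)$ in $L^p$.

Suppose first that $p=2$, and let $H=\binom V2$. By (b) and \eqref{eq:poincare},
\[\E\|F(Y)-F(Y')\|^2\le2e^{2\eta}\int\|\nabla F\|_{\mathrm{HS}}^2\,d\mu=2ne^{2\eta}I^2,\]
whereas $\E\|f(\bv)-f(\bv')\|^2\to2\int\|x\|^2d\mu$. Since $\int\|x\|^2d\mu\to n$ as $r\to\infty$, any large $r$ will do.

For general $p$, let $0<\ell<r$ and let $H$ consist of the pairs with $\|f(u)-f(v)\|\le\ell$. Let $\varphi_-$ and $\varphi_+$ be the infimum and supremum of $\varphi$ on $\Omega$, and let $m(\ell)=\int_{\|z\|\le\ell}\|z\|^pdz$. As $\Omega$ is convex,
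\[\int_{\Omega\cap(\Omega-z)}\|F(x+z)-F(x)\|^p\,dx\le\int_\Omega\|\nabla F(x)z\|^p\,dx.\]
If $\{\bv,\bv'\}\in H$, then $\|Y-Y'\|\le\ell+2\eta$. Integrating over $z$ in polar coordinates, we get
\[\E\big[1_{\{\bv,\bv'\}\in H}\|F(Y)-F(Y')\|^p\big]\le e^{2\eta}\varphi_+^2\varphi_-^{-1}\,m(\ell+2\eta)\,I^p,\]
whereas
\[\E\big[1_{\{\bv,\bv'\}\in H}\|f(\bv)-f(\bv')\|^p\big]\to\iint_{\|x-y\|\le\ell}\|x-y\|^p\,d\mu(x)d\mu(y)\ge\varphi_-^2(2r-2\ell)^nm(\ell).\]
Since $\varphi_+(2r)^n\ge1$, it follows that $D(f')\le(\varphi_+/\varphi_-)^{3/p}(1-\ell/r)^{-n/p}I+o(1)$. The factor in front of $I$ is at most $1+\delta/4$ if $r$ and $\ell/r$ are small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(ii) and (iii)]
Apply Lemma~\ref{lem:hard} with $p=q$, using (B) with $k=\Delta$ and (A) with $k=\lfloor\Delta/2\rfloor$, respectively. If $w_{f'}(H)\ge w_f(H)$, then
\begin{equation}\label{eq:both}
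\nuf(w_{f'})\ge\nu(w_{f'})\ge(1-\delta)^q\Lambda_k\,\nuf(w_f)\ge(1-\delta)^q\Lambda_k\,\nu(w_f).
\end{equation}
It remains to take $\delta$ so small that $(1-\delta)^q\Lambda_k>\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:oblivious} and Corollary~\ref{cor:constant}}
We first collect some routine estimates for $R$.

\begin{lemma}\label{lem:chi}
There is an absolute constant $c_0\in(0,1)$ such that the following hold for all $d\ge1$.
\begin{enumerate}[(a)]
\item $\E R^p\le e^{p^2/(2d)}$ for all $p\ge0$.
\item $\PP[R\ge1+t]\ge c_0e^{-3dt^2}$ for all $t\ge0$. If $t\to0$ and $dt^2\to\infty$, then $\PP[R\ge1+t]=e^{-(1+o(1))dt^2}$.
\item If $k\ge2$ and $t=\sqrt{\log(k)/(3d)}$, then $M_k-M_1\ge c_0((1+t)^q-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $R\le e^{R-1}$, $\E R\le1$, and Gaussian concentration for $d^{-1/2}$-Lipschitz functions. The density of $R$ at $1+u$ is $C_de^{-\psi(u)}$, where $C_d\asymp\sqrt d$ by Stirling's formula and
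\[\psi(u)=du+du^2/2-(d-1)\log(1+u).\]
For $u\ge0$, we have $du^2/2\le\psi(u)\le u+du^2$, and $\psi(u)=u+(d-\frac12)u^2+O(du^3)$. Integrating over $[t,t+d^{-1/2}]$ gives both lower bounds in (b), and integrating separately over $[t,2t]$ and $[2t,\infty)$ gives the asymptotic upper bound. For (c), each $R_i$ is at least $1+t$ with probability $\gtrsim1/k$ by (b), and $\PP[R_1\le1]\ge1/2$ because the median of $\chi_d^2$ is less than $d$. So with probability $\gtrsim1$, we have both $R_1\le1$ and $\max_{2\le i\le k}R_i\ge1+t$. This proves (c), after decreasing $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}]
All graphs in this proof are forests, so there is no difference between $\nu$ and $\nuf$. Take the instance from Lemma~\ref{lem:hard}(B) with $k=\Delta$ and $p=q$, and let $X=f(V)$. The quantity $w_f(H)$ is the matching number of a disjoint union of edges with endpoints in $X$. With probability at least $1/2$, the map $\Phi$ preserves both this matching number and that of $G$ up to $e^{\pm\epsilon q}$. Substituting in \eqref{eq:hard} and letting $\delta\to0$ gives
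\begin{equation}\label{eq:ob1}
\Lambda_\Delta\le e^{2\epsilon q}.
\end{equation}

Next, let $s=\epsilon+d^{-1/2}\le2$. We claim that $M_1\le e^{2sq}$. If $q\le\sqrt d$, this follows from Lemma~\ref{lem:chi}(a). Otherwise, use Lemma~\ref{lem:hard}(B) with $p=\sqrt d$, and view each pair in $H$ as a graph with one edge. For each pair, with probability at least $1/2$, both it and $G$ are preserved. By averaging, some realisation $f'=\Phi\circ f$ preserves $G$ and satisfies
\[\sum_{\{u,v\}\in H}\|f'(u)-f'(v)\|^p\ge\tfrac12e^{-\epsilon p}\sum_{\{u,v\}\in H}\|f(u)-f(v)\|^p.\]
Now \eqref{eq:hard} and Lemma~\ref{lem:chi}(a) give $M_1^{1/q}\le M_\Delta^{1/q}\le e^{2\epsilon}2^{1/p}e^{p/(2d)}\le e^{2s}$, as claimed.

Applying Lemma~\ref{lem:chi}(b) with $t=e^{3s}-1\lesssim s$ shows that $e^{2sq}\ge M_1\ge c_0e^{3sq-O(ds^2)}$. Since $ds^2\ge1$, it follows that for an absolute constant $A\ge1$,
\begin{equation}\label{eq:ob2}
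q\le Ads=A(\epsilon d+\sqrt d).
\end{equation}
Finally, let $t=\sqrt{\log(\Delta)/(3d)}$ and $b=c_0e^{-q^2/(2d)}$. By \eqref{eq:ob1} and Lemma~\ref{lem:chi}(a),(c),
\[e^{2\epsilon q}\ge1-b+b(1+t)^q.\]
If $q\le2A\sqrt d$, then $b\gtrsim1$, and the right side is at least $(1+t)^{bq}$ by the AM--GM inequality. If $q>2A\sqrt d$, then \eqref{eq:ob2} forces $\epsilon\sqrt d>1$, so that $1/q\le\epsilon$ and $q/d\le2A\epsilon$; hence $\log(1/b)\lesssim\epsilon q$. In both cases, $\log(1+t)\lesssim\epsilon$. Thus $t\lesssim\epsilon$, that is, $d\gtrsim\log(\Delta)/\epsilon^2$. In particular $\sqrt d\lesssim\epsilon d$, and \eqref{eq:ob2} gives $d\gtrsim q/\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
Fix $\beta>0$, and let $d=\lceil\beta\log(\Delta)/\epsilon^2\rceil$ and $s=\sqrt{\log(\Delta)/d}=(1+o(1))\epsilon/\sqrt\beta$. The best worst-case loss is non-increasing in $d$, so it suffices to show that for this $d$, it equals $1+(q+o(1))s$. For fixed $m\ge1$ and $\alpha>0$, Lemmas~\ref{lem:conc} and~\ref{lem:chi}(b) give
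\[(\E|R^q-1|^m)^{1/m}=O(d^{-1/2})=o(s),\qquad\PP[R\ge1+\alpha s]=\Delta^{-\alpha^2+o(1)}.\]
In particular, $M_1=1+o(s)$.

Let $\alpha<1$ and $k=\lfloor\Delta/2\rfloor$. Then $\max_{i\le k}R_i\ge1+\alpha s$ with probability $1-o(1)$, so $M_k-1\ge(1-o(1))q\alpha s-\E|R^q-1|$. Hence $\Lambda_k\ge1+(q\alpha-o(1))s$, and \eqref{eq:both} gives the lower bound for both $\nu$ and $\nuf$.

Let $\alpha>1$ and $u=(1+\alpha s)^q$, and let $\Pi$ be Gaussian. Since $w_{\Pi f}\le uw_f+(w_{\Pi f}-uw_f)_+$, we get from \eqref{eq:vizing} that
\[\E\,\nu(w_{\Pi f})\le\big(u+(\Delta+1)\E(R^q-u)_+\big)\nu(w_f),\]
and similarly for $\nuf$. H\"older's inequality, with $m$ so large that $\alpha^2(1-1/m)>1$, shows that $(\Delta+1)\E(R^q-u)_+=o(s)$. As in the proof of Theorem~\ref{thm:exact}(i), a multiple of some realisation of $\Pi$ has loss at most $(u+o(s))/M_1=1+(q\alpha+o(1))s$. Letting $\alpha\to1$ in the two bounds finishes the proof.
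\end{proof}

\section{Application to the Fastest Mixing Markov Chain: Proof of Theorem~\ref{thm:FMMC}}
\begin{proof}[Proof of Theorem~\ref{thm:FMMC}(i)]
When $q=2$ and $\sum_vf(v)=0$, we have $w_f\big(\binom V2\big)=|V|\sum_v\|f(v)\|^2$. The two inequalities are therefore parts (iii) and (i) of Theorem~\ref{thm:exact} with $H=\binom V2$. Here $M_1=1$, and for $k\ge2$ we have $M_k-1\asymp\sqrt{\log(k)/d}+\log(k)/d$. The lower bound in this estimate is Lemma~\ref{lem:chi}(c), and the upper bound follows from Lemma~\ref{lem:conc} and a union bound.
\end{proof}

For part (ii), write $\lambda=\lambda^*(G)$ and $\Psi=\Psi^*(G)$, and note that $\Psi\le2$. If $P$ is optimal in \eqref{eq:known}, then the non-trivial eigenvalues of $(2P+\lambda I)/(2+\lambda)$ have modulus at most $(2-\lambda)/(2+\lambda)$. Thus
\begin{equation}\label{eq:lazy}
2\lambda/(2+\lambda)\le\gamma^*(G)\le\lambda.
\end{equation}

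\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:FMMC}(ii)]
Take $G$ and $f$ from Proposition~\ref{prop:graph} with $k=\lfloor\Delta/2\rfloor$ and $d=q=1$. Terms $o(1)$ refer to $\eta\to0$. By (a), the constant $g=\tau^2/2$ is feasible in \eqref{eq:dual} for the squared edge lengths of $f$. Centring $f$ and using (b), we get
\[\gamma^*(G)\le\lambda\le\frac{\tau^2}{2\int\|x\|^2d\mu-o(1)}.\]

Let $S$ attain $\Psi$, and let $f'=\frac{\tau|V|}{|\partial S|}\big(1_S+\frac121_{\partial S}\big)$. Every edge on which $f'$ varies meets $\partial S$, and $f'$ changes along it by $\tau|V|/(2|\partial S|)$. Hence $2\nu(w_{f'})\le\tau|V|$ for $q=1$, and (c) provides a function $F$. By rotational invariance, $\mc E(\nabla F)=m\|\nabla F\|$, where $m=\E\max_{i\le k}|\langle\theta_i,e_1\rangle|$. Since $|S|\le|V|/2$, we have $\E|1_S(\bv)-b|\ge|S|/|V|$ for all $b\in\R$. Therefore, by (b), (c), and \eqref{eq:poincare},
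\[\frac\tau\Psi-\frac\tau2\le\min_b\E|f'(\bv)-b|\le\eta+e^\eta\min_b\int|F-b|\,d\mu\le\eta+\frac{e^{2\eta}}m\sqrt{\frac\pi2}.\]
Combining the two displays and letting $\eta\to0$ shows that
\[\inf_G\frac{\gamma^*(G)}{\Psi^*(G)^2}\le\frac\pi{4m^2\int\|x\|^2d\mu}.\]
As $r\to\infty$ and then $n\to\infty$, the product $m^2\int\|x\|^2d\mu$ tends to $(\E\max_{i\le k}|Z_i|)^2$, where the $Z_i$ are independent standard Gaussians. This is asymptotic to $2\log\Delta$ as $\Delta\to\infty$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:FMMC}(ii)]
The idea is that when $\lambda$ is much smaller than $\Psi^2$, an optimal embedding lies close to a sphere and has no preferred direction. We can then cut it nearly in half with a random hyperplane, and estimate the boundary of this cut without losing a constant factor.

Terms $o(1)$ now refer to $\Delta\to\infty$ and are uniform in $G$. By \eqref{eq:lazy} and $\Psi\le2$, it suffices to show that $\lambda\ge(\pi/8-o(1))\Psi^2/\log\Delta$, so we may assume that $\lambda\le\Psi^2/\log\Delta$. Let $q=2$, write $\E_v$ for the average over $V$, and choose $f$ with $\E_vf(v)=0$, $\E_v\|f(v)\|^2=1$, and $\nuf(w_f)=\lambda|V|$. For every $1$-Lipschitz real-valued $\psi$, the definition of $\lambda_1^*$ and \eqref{eq:known} give $\operatorname{Var}_v\psi(f(v))\le\lambda/\lambda_1^*(G)=o(1)$. Applying this to the norm and to linear functionals, we find that
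\[\E_v(\|f(v)\|-1)^2=o(1),\qquad\E_u\E_v\langle f(u),f(v)\rangle^2=o(1).\]

We move to the unit sphere by inverse stereographic projection. Let $b_v=2/(1+\|f(v)\|^2)$ and $x_v=(b_vf(v),1-b_v)$. The $x_v$ are unit vectors, and
\[\ell(u,v):=\|x_u-x_v\|=\sqrt{b_ub_v}\,\|f(u)-f(v)\|.\]
The preceding estimates give $\E_v(b_v-1)^2=o(1)$ and $\E_u\E_v|\langle x_u,x_v\rangle|=o(1)$. For any fractional matching $h$, we have $\sum_{\{u,v\}\in E}h(u,v)b_ub_v\le\frac12\sum_vb_v^2$. So by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ell}
\nuf(\ell)\le\Big(\nuf(w_f)\cdot\frac12\sum_vb_v^2\Big)^{1/2}=(1+o(1))|V|\sqrt{\lambda/2}.
\end{equation}

Let $g$ be optimal in \eqref{eq:dual} for the weights $\ell$. Let $\xi$ be a standard Gaussian vector, let $Z_v=\langle\xi,x_v\rangle$ and $L=\sqrt{2\log\Delta}$, and for $t\in\R$ put
\[S=\{v:Z_v<t-Lg(v)\}.\]
Let $v\in\partial S$, with a neighbour $u\in S$. Then either $|Z_v-t|\le Lg(v)$, or the edge $\{u,v\}$ is \emph{bad}, meaning that $t$ lies between $Z_u$ and $Z_v$ and $|Z_u-Z_v|>L\ell(u,v)$. The first event has probability at most $\sqrt{2/\pi}\,Lg(v)$.

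We claim that an edge with $\ell(u,v)=\ell$ is bad with probability at most $\ell/\Delta$. If $\ell>1$, this follows from $\PP[|Z|>L]\le e^{-L^2/2}=1/\Delta$, where $Z\sim N(0,1)$. If $\ell\le1$, then $Z_u+Z_v$ has variance at least $3$ and is independent of $Z_u-Z_v$. Given the latter, $t$ lies between $Z_u$ and $Z_v$ with probability at most $|Z_u-Z_v|$. The edge is thus bad with probability at most $\ell\,\E[|Z|1_{|Z|>L}]\le\ell/\Delta$, as claimed. Since $h\equiv1/\Delta$ is a fractional matching, the expected number of bad edges is at most $\nuf(\ell)$. By \eqref{eq:ell}, for every $t$,
\begin{equation}\label{eq:boundary}
\E|\partial S|\le\big(\sqrt{2/\pi}\,L+1\big)\nuf(\ell)\le(1+o(1))|V|\sqrt{2\lambda\log(\Delta)/\pi}.
\end{equation}

By Gebelein's inequality \cite{Geb}, the correlation between a function of $Z_u$ and a function of $Z_v$ is at most $|\langle x_u,x_v\rangle|$ in absolute value. Hence, there is $0<\omega=o(1)$ such that $\operatorname{Var}(|S|/|V|)\le\omega^4$ for all $t$. By continuity, we may choose $t$ with $\E|S|=(1/2-\omega)|V|$. By Chebyshev's inequality, $(1/2-2\omega)|V|\le|S|\le|V|/2$ with probability at least $1-\omega^2$, and so $\E|\partial S|\ge(1/2-o(1))\Psi|V|$. Comparing with \eqref{eq:boundary} gives $\Psi^2/4\le(2/\pi+o(1))\lambda\log\Delta$, which is the required bound.
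\end{proof}

\end{document}
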